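\documentclass[12pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{X}{X}[section]
\newtheorem{theorem}[X]{Theorem}
\newtheorem{proposition}[X]{Proposition}
\newtheorem{lemma}[X]{Lemma}
\newtheorem{corollary}[X]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[X]{Definition}
\newtheorem{plain}[X]{}
\newtheorem{remark}[X]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\vol}{vol}
\newcommand{\SP}{\mathrm{Sp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
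\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fP}{\mathfrak{P}}

\begin{document}
\title{Superspecial Abelian Varieties with Extra Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $g\geq 3$ and $0\leq 2c\leq g$, we find the asymptotic proportion,
as $p\rightarrow\infty$, of the polarized superspecial abelian varieties of
dimension $g$ with polarization kernel $\alpha_p^{2c}$ that have an
automorphism other than $\pm1$. Its order is $p^{-(g+2c-1)}$ when $2c<g$ and
$p^{-(2g-4)}$ when $2c=g$, and we express its leading coefficient in terms
of special values of the Riemann zeta function.
\end{abstract}

\maketitle
\tableofcontents

\subsection*{Introduction}

Over an algebraic closure of $\F_p$, there are only finitely many
isomorphism classes of polarized superspecial abelian varieties
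$(A,\lambda)$ of dimension $g$ with $\Ker(\lambda)\approx\alpha_p^{2c}$.
Let $P_{g,c}(p)$ be the proportion of these classes for which
$\Aut(A,\lambda)\neq\{\pm1\}$. Engel et al.\ (2026, Problem 43) ask for the
sharp order of $P_{g,c}(p)$ as $p\rightarrow\infty$. For $g\leq2$ the answer
can be read off from classical formulas, which we recall below. We show
that, for every $g\geq3$,
\begin{equation}\label{e1}
P_{g,c}(p)\sim\kappa\cdot p^{-\delta},\qquad
\delta=\begin{cases} g+2c-1&\text{if }2c<g,\\ 2g-4&\text{if }2c=g,\end{cases}
\end{equation}
and we compute the positive rational number $\kappa$ in all cases (Theorem
\ref{main}). For example,
\begin{equation*}
\kappa=\frac{2^{2g-1}-1}{6\,|\zeta(1-2g)|}\qquad\text{when }2c\leq g-2.
\end{equation*}
Almost all of the varieties with extra automorphisms have automorphism group
$(\Z/2\Z)^2$, except when $(g,c)$ is $(3,1)$ or $(4,2)$. In these two cases
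the cyclic groups of orders $4$ and $6$ also contribute to $\kappa$, and in
the first of them $\kappa$ depends on $p$ modulo $12$.

We deduce that the proportion of points with extra automorphisms is
$O(p^{1-g})$ on every supersingular central leaf with polarization of
$p$-power degree, uniformly in the leaf (Corollary \ref{leaf}). We also find
the first correction to the mass formula as an estimate for the number of
irreducible components of the supersingular locus (Corollary \ref{comp}).

In \S1 we translate the question into one about quaternion hermitian
lattices, and we attach to each lattice a finite module $\fm$, namely, the
discriminant module of the trace pairing on its skew-adjoint endomorphisms.
In \S2 we show that, up to a factor $O(p^{\varepsilon})$, the lattices with
an action of a finite group $\Gamma$ number at most $|\fm^{\Gamma}|^{1/2}$.
The groups for which $\fm^\Gamma$ is largest are found in \S3, the lattices
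on which they act are counted in \S4, and (\ref{e1}) is proved in \S5.

Earlier results on $P_{g,c}(p)$ come from exact formulas in low dimension.
For $g=1$, the proportion is $O(p^{-1})$, and it vanishes exactly when
$p\equiv1$ modulo $12$ (Eichler 1938). For $g=2$, the class numbers and
automorphism groups are completely known, and the order is $p^{-1}$ for both
values of $c$ (Hashimoto and Ibukiyama 1980, 1982; Ibukiyama, Katsura, and
Oort 1986; Katsura and Oort 1987; Ibukiyama 1989). For $(g,c)=(3,0)$, the
order follows from the class number formula of Hashimoto (1983), and
Karemaker, Yobuko, and Yu (2021) study the automorphism groups on other
supersingular leaves in dimension $3$. The recent proofs of Oort's conjecture
(Viehmann 2026; Karemaker and Yu 2026) apply in higher dimension, but they
concern the generic points of the supersingular locus and not these finite
sets. Our count is a form of the trace formula of Eichler and Hashimoto (see
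Hashimoto 1980), and the idea of proving that automorphisms are rare by
bounding the mass of the lattices that carry one is found in Bannai 1990. We
are able to treat all $g$ and $c$ because $\fm$ singles out the few terms of
the trace formula that have to be evaluated.

\subsection*{Notations}

The prime $p$ is at least $5$, $\F$ is an algebraic closure of $\F_p$, and
$\ell$ denotes an arbitrary prime. We fix a supersingular elliptic curve $E$
over $\F$, and put $\cO=\End(E)$. It is a maximal order in the quaternion
algebra $B$ over $\Q$ ramified at $p$ and $\infty$. We write $\mathfrak p$
for the two-sided prime ideal of $\cO$ over $p$, so that
$\cO/\mathfrak p\approx\F_{p^2}$, and $\Pi$ for an element of $\cO_p$ with
$\Pi^2=-p$. A subscript $\ell$ denotes completion at $\ell$.

The \emph{mass} of a collection of objects is $\sum1/|\Aut(x)|$, the sum
being over the isomorphism classes. The Gaussian binomial coefficient is
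\begin{equation*}
\binom{m}{j}_q=\prod_{i=1}^{j}\frac{q^{m-i+1}-1}{q^i-1}.
\end{equation*}
The word ``bounded'' and the symbol $O$ refer to bounds that do not depend on
$p$. They may depend on $g$, on a given finite group $\Gamma$, and on an
arbitrary real number $\varepsilon>0$. We write $\approx$ for ``is isomorphic
to''.

\section{Hermitian Lattices}

\subsection{Lattices and abelian varieties}

We collect the known results that we need.

\begin{plain}\label{lat}
A \emph{hermitian space} is a right $B$-module $V$ of finite rank with a
positive definite hermitian form $h$. Up to isometry, there is just one of
each rank $g$. Its unitary group $G$ is an inner form of $\SP_{2g}$ over
$\Q$, and $G(\R)$ is compact. A \emph{lattice} is an $\cO$-lattice $L$ in a
hermitian space, and its dual is $L^\vee=\{x\in V\mid h(x,L)\subset\cO\}$. To
give $L$ is the same as to give $V$ together with local lattices
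$L_\ell\subset V_\ell$, almost all of which are the completions of a fixed
lattice.

We say that $L$ has \emph{type} $t=(a,c)$ if it has rank $g=a+2c$,
$L\subset L^\vee$, and $L^\vee/L\approx(\cO/\mathfrak p)^{2c}$. The type of
an $\cO_p$-lattice is defined in the same way.
\end{plain}

\begin{plain}\label{dict}
For a polarized superspecial abelian variety $(A,\lambda)$ over $\F$, give
$\Hom(E,A)$ the form $h(x,y)=\lambda_E^{-1}x^t\lambda y$, where $\lambda_E$
is the principal polarization of $E$. This defines a bijection, preserving
automorphism groups, from the isomorphism classes of $(A,\lambda)$ of
dimension $g$ with $\Ker(\lambda)\approx\alpha_p^{2c}$ to the isometry
classes of lattices of type $(g-2c,c)$ (Ibukiyama, Katsura, and Oort 1986;
Li and Oort 1998; Harashita 2010).
\end{plain}

\begin{plain}\label{local}
For $\ell\neq p$, $\cO_\ell\approx M_2(\Z_\ell)$, and Morita equivalence
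identifies hermitian $\cO_\ell$-lattices of rank $g$ with alternating
$\Z_\ell$-lattices of rank $2g$, compatibly with duals. An $\cO_p$-lattice of
type $(a,c)$ is isometric to
\begin{equation*}
\langle1\rangle^{\perp a}\perp
\begin{pmatrix}0&\Pi\\-\Pi&0\end{pmatrix}^{\perp c}
\end{equation*}
(Jacobowitz 1962). Hence the lattices of a given type form one genus. For
such a lattice $L$, we let $K_\ell=\Aut(L_\ell)$. Then
$K_\ell\approx\SP_{2g}(\Z_\ell)$ for $\ell\neq p$. Every compact subgroup of
$G(\Q_p)$ is conjugate to a subgroup of $K_p$ for some type of rank $g$,
because these groups are the stabilizers of the vertices of a chamber in the
building (Tits 1979).
\end{plain}

\begin{plain}\label{mass}
Let $v_g=\prod_{i=1}^g\frac12|\zeta(1-2i)|$. The mass of the lattices of type
$t=(a,c)$ is
\begin{equation*}
\mu(t)=v_g\cdot\binom{g}{2c}_{p^2}\cdot\prod_{i=1}^{a}\bigl(p^i+(-1)^i\bigr)
\cdot\prod_{i=1}^{c}\bigl(p^{4i-2}-1\bigr)
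\end{equation*}
(Hashimoto and Ibukiyama 1980 and Ekedahl 1987 for $c=0$; Harashita 2010 in
general). In particular,
\begin{equation}\label{e2}
\mu(t)=v_g\,p^{d(t)}\bigl(1+O(p^{-1})\bigr),\qquad
d(t)=\tfrac12a(a+1)+4ac+2c^2.
\end{equation}
\end{plain}

\subsection{The discriminant module}

Let $L$ have type $t=(a,c)$. Let $\fA$ be the ring of $B_p$-linear
endomorphisms of $V_p$ that preserve both $L_p$ and $L_p^\vee$. Since
$L_p^\vee\Pi\subset L_p\subset L_p^\vee$, it is a hereditary order, and it is
stable under the adjoint involution. If $\fP$ denotes its radical, then
\begin{equation*}
\fA/\fP=\End(L_p/L_p^\vee\Pi)\times\End(L_p^\vee/L_p)
\approx M_a(\F_{p^2})\times M_{2c}(\F_{p^2}).
\end{equation*}
The Gram matrix in (\ref{local}) shows that the involution is unitary on the
first factor and symplectic on the second. As $p$ is odd, $K_p$ maps onto
$\bar G(\F_p)$, where
\begin{equation*}
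\bar G=\mathrm U_a\times\Res_{\F_{p^2}/\F_p}\SP_{2c},
\end{equation*}
and the kernel $K_p\cap(1+\fP)$ is a pro-$p$ group. We write
\begin{equation*}
(L_p/L_p^\vee\Pi)\otimes_{\F_p}\F=U\oplus U^\vee,\qquad
(L_p^\vee/L_p)\otimes_{\F_p}\F=W\oplus W',
\end{equation*}
so that $\bar G_\F=\mathrm{GL}(U)\times\SP(W)\times\SP(W')$. Here $U$ has
dimension $a$, while $W$ and $W'$ have dimension $2c$ and are Frobenius
twists of one another as representations of $K_p$.

\begin{definition}
Let $\fk$ be the set of skew-adjoint elements of $\fA$, and let $\fk^\vee$ be
its dual in $\Lie(G)_{\Q_p}$ for the pairing $b(x,y)=\Trd(xy)$. The
\emph{discriminant module} of $L$ is the $K_p$-module $\fm=\fk^\vee/\fk$.
\end{definition}

\begin{lemma}\label{disc}
There is an exact sequence of $K_p$-modules
\begin{equation*}
0\rightarrow\fm\rightarrow\fk/p\fk\rightarrow\Lie(\bar G)\rightarrow0.
\end{equation*}
As a representation of any finite subgroup of $K_p$ of order prime to $p$,
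\begin{equation}\label{e3}
\begin{split}
\fm\otimes\F\approx{}&\Sym^2U\oplus\Sym^2U^\vee\\
&\oplus\bigl((U\oplus U^\vee)\otimes(W\oplus W')\bigr)\oplus(W\otimes W').
\end{split}
\end{equation}
In particular, $\dim_{\F_p}\fm=2d(t)$.
\end{lemma}

\begin{proof}
The dual of the hereditary order $\fA$ for the reduced trace is $p^{-1}\fP$.
Because $p$ is odd, $\fA$ is the orthogonal sum of its self-adjoint and
skew-adjoint parts, and so $p\fk^\vee=\fk\cap\fP$. Thus multiplication by $p$
identifies $\fm$ with $(\fk\cap\fP)/p\fk$, and $\fk/(\fk\cap\fP)$ is the
skew-adjoint part of $\fA/\fP$, which is $\Lie(\bar G)$.

Let $\gamma\in K_p$ have finite order prime to $p$. The characteristic
polynomial of $\gamma$ on the $\Z_p$-module $L_p$ is the square of its
reduced characteristic polynomial. On the other hand, $L_p/pL_p$ has a
filtration with two quotients isomorphic to $L_p/L_p^\vee\Pi$ and two
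isomorphic to $L_p^\vee/L_p$. Hence the $2g$ eigenvalues of $\gamma$ in the
standard representation of $\SP_{2g}$ reduce to its eigenvalues on
$U\oplus U^\vee\oplus W\oplus W'$. The adjoint representation is the
symmetric square of the standard one, and
\begin{equation*}
\Lie(\bar G)\otimes\F=(U\otimes U^\vee)\oplus\Sym^2W\oplus\Sym^2W'.
\end{equation*}
We obtain (\ref{e3}) by subtracting Brauer characters.
\end{proof}

\section{Lattices with a Group Action}

In this section, we fix a type $t$ of rank $g$ and a finite group $\Gamma$.
We let $S$ be the set of primes dividing $2|\Gamma|$, and we assume that
$p\notin S$.

\subsection{Genera}

\begin{definition}
A \emph{$\Gamma$-lattice} is a lattice $L$ of type $t$ together with a
homomorphism $\Gamma\rightarrow\Aut(L)$. Its \emph{exponent} is
\begin{equation*}
e=\tfrac12\dim_{\F_p}\fm^\Gamma\in\tfrac12\Z.
\end{equation*}
Two $\Gamma$-lattices lie in the same \emph{genus} if they become isomorphic
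over $\Q$ and over $\Z_\ell$ for every $\ell$.
\end{definition}

\begin{plain}\label{cent}
Let $L$ be a $\Gamma$-lattice in $V$, and let $I$ be the centralizer of
$\Gamma$ in $G$. We may regard $V$ as a hermitian module over the semisimple
algebra $B\otimes\Q[\Gamma]$, and then $I$ is its unitary group. The
involution of this algebra is positive, and so it preserves each simple
factor. The centre $Z_j$ of a simple factor lies in the field of
$|\Gamma|$th roots of unity; let $F_j$ be the largest totally real subfield
of $Z_j$. Then
\begin{equation*}
I=\prod\nolimits_j\Res_{F_j/\Q}I_j,
\end{equation*}
where $I_j$ is a unitary group relative to $Z_j/F_j$, or a form of a
symplectic group, or a form of a full orthogonal group.

If $\ell\notin S\cup\{p\}$, then $\cO_\ell[\Gamma]$ is a product of matrix
algebras over unramified extensions of $\Z_\ell$. By Morita equivalence,
$L_\ell$ corresponds to a family of unimodular hermitian, alternating, and
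symmetric lattices. As $\ell$ is odd, these are determined by their ranks
and, in the symmetric case, their discriminants. Moreover, $I^\circ$ extends
to a reductive group scheme over $\Z_\ell$ whose group of points is
$K_\ell\cap I^\circ(\Q_\ell)$. Finally,
$I(\Q_\ell)=I^\circ(\Q_\ell)\cdot K_\ell^\Gamma$, because a nonzero
unimodular symmetric lattice admits a reflection.
\end{plain}

\begin{lemma}\label{genera}
The number of genera of $\Gamma$-lattices is bounded.
\end{lemma}

\begin{proof}
The number of $B\otimes\Q[\Gamma]$-modules of rank $g$ over $B$ is bounded,
and so we may fix the module. Compare all the $\Gamma$-lattices with this
underlying module to a chosen one. For each orthogonal factor there is a
relative discriminant in $F_j^\times/F_j^{\times2}$, and its valuation is
even at the primes not lying over $S\cup\{p\}$. This leaves a bounded number
of possibilities for it. By (\ref{cent}), these discriminants determine
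$L_\ell$ for all $\ell\notin S\cup\{p\}$.

For $\ell\in S$, the homomorphisms $\Gamma\rightarrow\SP_{2g}(\Z_\ell)$ form a
compact space. The conjugacy classes are open in it, because
$H^1(\Gamma,\mathfrak{sp}_{2g}(\Q_\ell))=0$ (Weil 1964). Hence there are
finitely many classes, and their number does not involve $p$. The same is
true of the homomorphisms from $\Gamma$ to the compact symplectic group
$G(\R)$.

The kernel of $K_p\rightarrow\bar G(\F_p)$ is pro-$p$, and so a homomorphism
$\Gamma\rightarrow K_p$ is determined up to conjugacy by its reduction. Up to
conjugacy in $\bar G(\F)$, the reduction is determined by the Brauer
characters of $U$, $W$, and $W'$. Its centralizer is a product of general
linear, symplectic, and orthogonal groups over $\F$, and has a bounded number
of components. By Lang's theorem, the number of classes under $\bar G(\F_p)$
is therefore bounded.

It remains to bound the number of hermitian modules over $\Q$ with given
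localizations. The Hasse principle holds for hermitian forms over a simple
algebra with involution over a number field, except for skew-hermitian forms
over a quaternion division algebra. In that case there are at most $2^{s}$
classes with given localizations, where $s$ is the number of ramified places
(Bartels 1976; Scharlau 1985, Chapter 10). For us, the ramified places lie
over $S\cup\{p,\infty\}$, and so $s$ is bounded.
\end{proof}

\subsection{The mass of a genus}

\begin{plain}\label{tam}
The form $b$ is negative definite on $\Lie(G)_\R$, and hence it is
nondegenerate on $\Lie(I)$. Choose a basis $(x_i)$ of $\Lie(I)$, and let
$\omega$ be the invariant top-degree form taking the value $1$ on it. For
each place $v$, give $I(\Q_v)$ the Haar measure
$|\det b(x_i,x_j)|_v^{1/2}\,|\omega|_v$. It is independent of the basis. For
the corresponding measure on $\Lie(I)_{\Q_\ell}$, a lattice
$\Lambda\subset\Lambda^\vee$ has volume $|\Lambda^\vee/\Lambda|^{-1/2}$.

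Let $L(s,\chi)$ be the Artin $L$-series of the character group of $I^\circ$.
Since $I(\R)$ is compact, $L(1,\chi)$ is finite and nonzero. Put
$K_\ell^\circ=K_\ell\cap I^\circ(\Q_\ell)$. By the product formula and the
definition of the Tamagawa number $\tau(I^\circ)$, the mass of
$I^\circ(\Q)\backslash I^\circ(\A_f)/\prod K_\ell^\circ$ is
\begin{equation}\label{e4}
\frac{\tau(I^\circ)\cdot L(1,\chi)}
{\vol(I^\circ(\R))\cdot\prod_\ell L_\ell(1,\chi)\vol(K_\ell^\circ)}.
\end{equation}
The Tamagawa number of each $I_j^\circ$ is $1$ or $2$, and it is $2$ for every
unitary group (Weil 1982; Ono 1965; Kottwitz 1988).
\end{plain}

\begin{lemma}\label{volp}
Let $L$ be a $\Gamma$-lattice of exponent $e$, and let $\bar I$ be the
centralizer of $\Gamma$ in $\bar G$. Then
\begin{equation*}
\vol(K_p^\Gamma)=|\bar I(\F_p)|\,p^{-\dim\bar I}\cdot p^{-e}.
\end{equation*}
\end{lemma}

\begin{proof}
Averaging over $\Gamma$ is an orthogonal projector that preserves $\fk$.
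Hence the dual of $\fk^\Gamma$ is $(\fk^\vee)^\Gamma$, and
$\vol(\fk^\Gamma)=|\fm^\Gamma|^{-1/2}=p^{-e}$. The sublattice
$(\fk\cap\fP)^\Gamma$ has index $|\Lie(\bar G)^\Gamma|=p^{\dim\bar I}$ in
$\fk^\Gamma$.

The Cayley transform $x\mapsto(1+\frac x2)(1-\frac x2)^{-1}$ maps this
sublattice bijectively onto $K_p^\Gamma\cap(1+\fP)$. After translation to the
identity, its differential at $x$ is
$y\mapsto(1+\frac x2)^{-1}y(1-\frac x2)^{-1}$, which is an automorphism of
$\fk^\Gamma$. It therefore preserves volumes. Finally,
$K_p^\Gamma\rightarrow\bar I(\F_p)$ is surjective because $K_p\cap(1+\fP)$ is
pro-$p$ and $p$ does not divide $|\Gamma|$.
\end{proof}

\begin{proposition}\label{bound}
The $\Gamma$-lattices of exponent at most $e$ have mass
$O(p^{e+\varepsilon})$.
\end{proposition}

\begin{proof}
After (\ref{genera}), it suffices to treat one genus, of exponent $e$ say.
Its isomorphism classes are the orbits of $I(\Q)$ on
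$I(\A_f)/\prod K_\ell^\Gamma$. By the last statement in (\ref{cent}), this
set is the union of a bounded number of orbits of $I^\circ(\A_f)$. Relative
to $I^\circ(\Q)$, each of these has mass (\ref{e4}), because conjugation by
$I(\Q_\ell)$ preserves our measure. Replacing $I^\circ(\Q)$ with $I(\Q)$ can
only decrease the total mass. Thus we have to estimate (\ref{e4}).

The number $\tau(I^\circ)$ is bounded. Only the unitary factors of $I$ and
the forms of $\mathrm O_2$ contribute to $\chi$. Each contributes the
$L$-series of a nontrivial quadratic character of $F_j$ that is unramified at
the finite primes not over $S\cup\{p\}$. The conductor of such a character
has norm $O(p^{[F_j:\Q]})$, and so $L(1,\chi)=O(p^\varepsilon)$.

The factors at $\infty$ and at $\ell\in S$ depend only on the conjugacy class
of the homomorphism from $\Gamma$ to $G(\R)$ or $\SP_{2g}(\Z_\ell)$. We saw in
the proof of (\ref{genera}) that these classes lie in finite sets independent
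of $p$.

For $\ell\notin S\cup\{p\}$, the lattice $\mathfrak{sp}_{2g}(\Z_\ell)^\Gamma$
is self-dual, and so
$\vol(K_\ell^\circ)=|I^\circ(\F_\ell)|\,\ell^{-\dim I}$. The formula for the
order of a finite reductive group now gives
$L_\ell(1,\chi)\vol(K_\ell^\circ)\geq(1-\ell^{-2})^g$. The product of these
factors is at least $\zeta(2)^{-g}$.

Lastly, $L_p(1,\chi)\geq(1+p^{-1})^{-g}$, the index of $K_p^\circ$ in
$K_p^\Gamma$ is bounded, and
$|\bar I(\F_p)|\,p^{-\dim\bar I}\geq(1-p^{-1})^g$. By (\ref{volp}), the
reciprocal of the factor at $p$ is $O(p^e)$.
\end{proof}

\section{The Dominant Automorphisms}

From now on, $t=(a,c)$ is a type of rank $g\geq3$, $d=d(t)$, and $\delta$ is
as in (\ref{e1}). Thus $\delta=a+4c-1$ if $a\geq1$, and $\delta=4c-4$ if
$a=0$. We assume that $p>4g+1$. The automorphism group of a lattice of rank
$g$ is a finite subgroup of $\mathrm{GL}_{4g}(\Z)$, and so its order is
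bounded and prime to $p$.

\subsection{Splittings of a type}

A \emph{splitting} of $t$ is an expression $t=t'+t''$ in which the types
$t'=(a',c')$ and $t''=(a'',c'')$ are nonzero. From (\ref{e2}),
\begin{equation}\label{e5}
d(t)-d(t')-d(t'')=a'a''+4(a'c''+a''c')+4c'c''>0.
\end{equation}

\begin{lemma}\label{split}
The least value of \emph{(\ref{e5})} is $\delta$. It is attained exactly when
one of the parts is $(1,0)$, or $a\leq1$ and one of the parts is $(0,1)$.
\end{lemma}

\begin{proof}
Suppose first that one of $c'$, $c''$ is zero, say $c'=0$. Then $a\geq1$, and
(\ref{e5}) equals $a'(n-a')$ with $n=a+4c$ and $1\leq a'\leq n-1$. This is at
least $n-1=\delta$. Equality means that $a'=1$ or $a'=n-1$, that is, that
$t'=(1,0)$ or $t''=(1,0)$.

If $c',c''\geq1$, then (\ref{e5}) is at least $4a+4(c-1)$, which exceeds
$\delta$ when $a\geq2$. When $a=1$, say $a'=1$, (\ref{e5}) equals
$4c''(c'+1)=\delta+4c'(c''-1)$. When $a=0$, it equals
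$4c'c''=\delta+4(c'-1)(c''-1)$. In both cases the statement follows.
\end{proof}

We call these splittings \emph{minimal}.

\subsection{Cyclic groups}

Let $L$ be a lattice of type $t$. For an element or subgroup $\gamma$ of
$\Aut(L)$, put $e(\gamma)=\frac12\dim\fm^\gamma$. An involution $s\neq\pm1$
decomposes $L_p$ into the orthogonal sum of its two eigenlattices, whose
types form a splitting of $t$.

\begin{proposition}\label{elements}
If $\gamma\in\Aut(L)$ and $\gamma\neq\pm1$, then $e(\gamma)\leq d-\delta$.
Equality holds if and only if
\begin{enumerate}
\item[(a)] $\gamma$ is an involution whose splitting is minimal, or
\item[(b)] $t$ is $(1,1)$ or $(0,2)$, and the minimum polynomial of $\gamma$
over $\Q$ is $x^2+1$ or $x^2\pm x+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u_z$, $w_z$, $w'_z$ be the multiplicities of $z\in\F^\times$ as an
eigenvalue of $\gamma$ on $U$, $W$, $W'$. Let $a_n$ and $2c_n$ be the numbers
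of eigenvalues of order $n$ on $U$ and $W$. Then $W'$ also has $2c_n$
eigenvalues of order $n$, and $t=\sum t_n$ with $t_n=(a_n,c_n)$. By
(\ref{e3}), $e(\gamma)=\sum e_n$, where $e_n=d(t_n)$ for $n=1,2$, and
\begin{equation}\label{e6}
2e_n=\sum_{z\text{ of order }n}
\bigl(u_zu_{1/z}+2u_z(w_z+w'_z)+w_zw'_z\bigr)\qquad\text{for }n\geq3.
\end{equation}
In (\ref{e6}) we have $w_z=w_{1/z}\leq c_n$, and similarly $w'_z\leq c_n$.
Therefore
\begin{equation*}
e_n\leq f(t_n),\qquad\text{where }f(a,c)=\lfloor a^2/4\rfloor+2ac+c^2.
\end{equation*}
Note that $f(t_n)<d(t_n)$ whenever $t_n\neq0$.

Suppose that at least two of the $t_n$ are nonzero. Then (\ref{e5}) and
Lemma \ref{split} give $e(\gamma)\leq\sum d(t_n)\leq d-\delta$. Equality
holds throughout exactly when $t=t_1+t_2$ and this splitting is minimal,
which is case (a).

Otherwise $t=t_n$ for a single $n$, and $n\geq3$. We have
\begin{equation*}
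d-\delta-f(t)=\begin{cases}
\bigl(\binom a2-\lfloor a^2/4\rfloor\bigr)+1+c(2a+c-4)&\text{if }a\geq1,\\
(c-2)^2&\text{if }a=0.
\end{cases}
\end{equation*}
This is zero for $t=(1,1)$ and $t=(0,2)$, and it is positive for all other
types. For these two types, (\ref{e6}) shows that $e_n=f(t)$ if and only if
all the eigenvalues on $U$, $W$, and $W'$ lie in one pair $\{z,1/z\}$. This
says that $\gamma$ has only two eigenvalues in the standard representation.
Since its reduced characteristic polynomial has rational coefficients, this
is case (b).
\end{proof}

We say that $\gamma$ is \emph{dominant} if it satisfies (a) or (b).

\subsection{Arbitrary groups}

\begin{proposition}\label{groups}
Let $L$ be a lattice of type $t$ with $\Gamma=\Aut(L)\neq\{\pm1\}$. Then one
of the following holds:
\begin{enumerate}
\item[(a)] $\Gamma=\{\pm1,\pm s\}$ with $s$ a dominant involution;
\item[(b)] $\Gamma$ is cyclic of order $4$ or $6$ with a dominant generator;
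\item[(c)] $e(\Gamma)\leq d-\delta-\frac12$.
\end{enumerate}
\end{proposition}

\begin{proof}
If some $\gamma\neq\pm1$ in $\Gamma$ is not dominant, then
$e(\Gamma)\leq e(\gamma)<d-\delta$, and (c) holds. Assume then that every
$\gamma\neq\pm1$ is dominant, and let $n$ be the order of
$\bar\Gamma=\Gamma/\{\pm1\}$. If $n\leq3$, we are in case (a) or (b).

Suppose that $n\geq4$. The group $\bar\Gamma$ acts on $\fm$. Each of its
nontrivial elements has order $2$ or $3$ and fixes a subspace of codimension
$2\delta$. On such an element, the Brauer character of $\fm$ has real part
$2d-4\delta$ or $2d-3\delta$ respectively. On averaging over $\bar\Gamma$, we
find that
\begin{equation*}
\dim\fm^\Gamma\leq2d-3\delta\cdot\frac{n-1}{n}\leq2d-\frac94\delta<2d-2\delta.
\end{equation*}
As $\dim\fm^\Gamma$ is an integer, (c) holds.
\end{proof}

\section{Two Mass Formulas}

\subsection{Involutions}

Let $t=t'+t''$ be a splitting, with parts of ranks $m$ and $n$. Let
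$M(t',t'')$ be the mass of the pairs $(L,s)$ in which $L$ has type $t$ and
$s$ is an involution of $L$ whose eigenlattices in $L_p$ for $-1$ and $+1$
have types $t'$ and $t''$ respectively.

\begin{proposition}\label{inv}
We have $M(t',t'')=C(m,n)\,\mu(t')\,\mu(t'')$, where
\begin{equation*}
C(m,n)=\sum_{j=0}^{\min(m,n)}\binom mj_4\binom nj_4\,|\SP_{2j}(\F_2)|.
\end{equation*}
In particular,
\begin{equation}\label{e7}
C(1,n)=2\cdot4^n-1,\qquad C(2,n)=4\cdot16^n-10\cdot4^n+7.
\end{equation}
\end{proposition}

\begin{proof}
We use the standard gluing construction. Let $L^\pm$ be the eigenlattices of
$s$ in $L$. At every odd prime, $L_\ell=L_\ell^-\perp L_\ell^+$. At $2$, let
$T$ and $T^\pm$ be the alternating $\Z_2$-lattices corresponding to $L_2$ and
$L_2^\pm$ (\ref{local}), and put $D^\pm=(T^\pm)^\vee/T^\pm$. Since $T$ is
self-dual and $T^-$ and $T^+$ are each other's orthogonal complements in it,
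$T/(T^-\perp T^+)$ is the graph of an anti-isometry $D^-\rightarrow D^+$.
Since $2T\subset T^-\perp T^+$, both $D^-$ and $D^+$ are symplectic spaces
over $\F_2$, of dimension $2j$ say. Conversely, if $D^-$ and $D^+$ are killed
by $2$, then the graph of any anti-isometry defines a self-dual lattice $T$
that is stable under $s$ and has eigenlattices $T^\pm$.

Thus the pairs $(L,s)$ are equivalent to the triples consisting of $L^-$,
$L^+$, and an anti-isometry, and so
\begin{equation*}
M(t',t'')=\sum\nolimits_j|\SP_{2j}(\F_2)|\,\mu_j(t')\,\mu_j(t'').
\end{equation*}
Here $\mu_j(t')$ is the mass of the lattices $N$ that are locally isometric
at all odd primes to a lattice of type $t'$, and whose alternating lattice at
$2$ is integral with discriminant group $\F_2^{2j}$.

To find $\mu_j(t')$, we compute in two ways the mass of the inclusions
$N\subset N_0$ with $N$ as above and $N_0$ of type $t'$. Given $N$, the
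lattices $N_0$ correspond to the maximal isotropic subspaces of $\F_2^{2j}$.
Given $N_0$, the lattices $N$ correspond to the coisotropic subspaces of
codimension $j$ in $\F_2^{2m}$. Hence
\begin{equation*}
\mu_j(t')\prod_{i=1}^j(2^i+1)=\mu(t')\prod_{i=1}^j\frac{4^{m-i+1}-1}{2^i-1},
\end{equation*}
that is, $\mu_j(t')=\binom mj_4\,\mu(t')$. This proves the formula, and
(\ref{e7}) follows because $\SP_2(\F_2)$ and $\SP_4(\F_2)$ have orders $6$
and $720$.
\end{proof}

\begin{remark}
The proposition does not require that $g\geq3$. For $t=(2,0)$ it gives the
mass $7(p-1)^2/576$. This agrees with the count in Ibukiyama, Katsura, and
Oort 1986, according to which there are about $p^2/288$ products and $p^2/48$
Jacobians with an extra involution, almost all of them contributing $\frac12$
to the mass.
\end{remark}

\subsection{Roots of unity}

Let $F$ be $\Q(\sqrt{-1})$ or $\Q(\sqrt{-3})$, let $R$ be its ring of
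integers, and let $r$ be the prime that ramifies in it. Let $M_F(t)$ be the
mass of the pairs $(L,\gamma)$ in which $L$ has type $t$ and
$\gamma\in\Aut(L)$ is a root of $x^2+1$ or of $x^2+x+1$ respectively.

\begin{plain}\label{unim}
Let $m_F(g)$ be the mass of all positive definite unimodular hermitian
$R$-lattices of rank $g$. For $g\leq4$, the only such lattices are the
standard lattices $R^g$, with $|R^\times|^g\cdot g!$ automorphisms, and $E_8$
regarded as a lattice of rank $4$ over $\Z[\sqrt{-1}]$, with $46080$
automorphisms (Iyanaga 1969; Feit 1978). This gives the following values:
\begin{equation*}
\begin{array}{c|cc}
F&m_F(3)&m_F(4)\\ \hline
\Q(\sqrt{-1})&1/384&17/92160\\
\Q(\sqrt{-3})&1/1296&1/31104
\end{array}
\end{equation*}
\end{plain}

\begin{proposition}\label{cm}
\begin{enumerate}
\item[(a)] If $p$ splits in $F$, then $M_F(1,1)=0$. If $p$ is inert, then
$M_F(1,1)=2m_F(3)\,p^3+O(p^2)$.
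\item[(b)] Whether $p$ splits or not, $M_F(0,2)=m_F(4)\,p^4+O(p^3)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The pairs $(L,\gamma)$ are $\Gamma$-lattices for a cyclic group $\Gamma$, and
we shall list their genera. We allow the auxiliary type $(0,1)$ as well as
$(1,1)$ and $(0,2)$.

\medskip\noindent\textsc{The local classes.} For $\ell\neq p$, the
alternating lattice corresponding to $L_\ell$ is a free $R_\ell$-module of
rank $g$. Its form can be written uniquely as
$\Tr_{F/\Q}(h_\ell/\sqrt{D_F})$, where $D_F$ is the discriminant of $F$ and
$h_\ell$ is a unimodular hermitian form. We use the classification of such
forms (Jacobowitz 1962). There is one class if $\ell\neq r$. At $r$, each of
the two hermitian spaces of dimension $g$ contains a unimodular lattice, and
when $g$ is odd every unimodular lattice is similar to $R_r^g$.

The classes at $p$ correspond to the conjugacy classes of elements of
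$\bar G(\F_p)$ that are roots of the given polynomial. There is exactly one
such class in $\SP_{2c}(\F_{p^2})$. The group $\mathrm U_1(\F_p)$ is cyclic of
order $p+1$, and so it contains two roots if $p$ is inert and none if $p$
splits. Thus there is one class for each of the types $(0,1)$ and $(0,2)$.
For the type $(1,1)$, there are two classes if $p$ is inert and none
otherwise.

\medskip\noindent\textsc{The global spaces.} Fix a class at $p$. Either $g$
is even or $F$ splits $B$, and so there is a $B\otimes F$-module of rank $g$
over $B$. It is unique, and it carries positive definite hermitian forms. By
Landherr's theorem (Scharlau 1985, Chapter 10), these forms are determined by
their localizations. There is one local class at each prime that splits in
$F$ and there are two at every other prime, and a family of local classes
comes from a positive definite form if and only if it differs from that of a
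given one at a finite even number of primes. In our situation the local class
is prescribed at all primes except $r$. Hence exactly one global space $V$
occurs, and the genera with the given class at $p$ correspond to the classes
of unimodular lattices in the hermitian space over $F_r$ that it determines.

For the type $(1,1)$ with $p$ inert, we obtain two genera. In each, the
lattice at $r$ is similar to $R_r^3$, and we associate with it the genus of
$R^3$.

For the type $(0,1)$, we see that at least one pair $(L_1,\gamma_1)$ exists.
The space $V$ for the type $(0,2)$ must then be that of $L_1\perp L_1$. Its
determinant at $r$ is a square, and so the hermitian space at $r$ is the
standard space $F_r^4$. Every positive definite unimodular $R$-lattice of
rank $4$ spans the standard space $F^4$. Therefore the genera of pairs
$(L,\gamma)$ of type $(0,2)$ correspond bijectively, by way of their
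components at $r$, to the genera of such $R$-lattices.

\medskip\noindent\textsc{Comparison of masses.} Consider a genus of pairs
$(L,\gamma)$, with centralizer $I$, and let $I_0$ be the unitary group of the
associated genus of $R$-lattices. Both groups are connected, and both masses
are given by (\ref{e4}), with $b(x,y)=\Tr_{F/\Q}\Tr(xy)$ in the case of
$I_0$. The numerators are the same. At every place other than $p$, the two
groups are isomorphic, compatibly with $b$ and with the stabilizers of the
lattices. At $p$, the stabilizer in $I_0(\Q_p)$ has volume $1+O(p^{-1})$.
Because $\bar I$ is connected, (\ref{volp}) shows that the stabilizer in
$I(\Q_p)$ has volume $p^{-e(\gamma)}(1+O(p^{-1}))$. The ratio of the masses
is therefore $p^{e(\gamma)}(1+O(p^{-1}))$. By (\ref{elements}), $e(\gamma)=3$
in case (a) and $e(\gamma)=4$ in case (b), and it remains only to sum over
the genera.
\end{proof}

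\section{The Proportion with Extra Automorphisms}

\subsection{The main theorem}

For $g\geq3$, put
\begin{equation*}
\kappa'_g=\frac{2^{2g-1}-1}{6\,|\zeta(1-2g)|},\qquad
\kappa''_g=\frac{2^{4g-6}-5\cdot2^{2g-3}+7}{720\,|\zeta(1-2g)\,\zeta(3-2g)|}.
\end{equation*}
Let $\epsilon_4$ (resp.\ $\epsilon_3$) be $1$ if $p\equiv-1$ modulo $4$
(resp.\ modulo $3$), and $0$ otherwise.

\begin{theorem}\label{main}
Let $g\geq3$ and $0\leq2c\leq g$. Among the isomorphism classes of polarized
superspecial abelian varieties $(A,\lambda)$ of dimension $g$ over $\F$ with
$\Ker(\lambda)\approx\alpha_p^{2c}$, the proportion with
$\Aut(A,\lambda)\neq\{\pm1\}$ is
\begin{equation*}
P_{g,c}(p)=\kappa\cdot p^{-\delta}\bigl(1+O(p^{-1/2+\varepsilon})\bigr),
\end{equation*}
where $\delta$ and $\kappa$ are given by the following table:
\begin{equation*}
\begin{array}{l|l|l}
&\delta&\kappa\\ \hline
2c\leq g-2&g+2c-1&\kappa'_g\\
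2c=g-1,\ g\geq5&2g-2&\kappa'_g+\kappa''_g\\
2c=g,\ g\geq6&2g-4&\kappa''_g\\
(g,c)=(3,1)&4&1302+15120\,\epsilon_4+6720\,\epsilon_3\\
(g,c)=(4,2)&4&360822
\end{array}
\end{equation*}
\end{theorem}

\begin{remark}
(a) The proof shows that, in the first three cases, all but a proportion
$O(p^{-1/2+\varepsilon})$ of the varieties with extra automorphisms have
automorphism group $\{\pm1,\pm s\}$ with $s^2=1$. The term $\kappa'_g$ comes
from involutions $s$ for which $(1-s)A$ is an elliptic curve, and the term
$\kappa''_g$ from those for which it is a surface.

(b) Products account for only a small part of the count. When $2c\leq g-2$,
the varieties having a principally polarized elliptic curve as a polarized
factor correspond to the term $j=0$ in (\ref{inv}). In the limit, they form
the fraction $1/(2^{2g-1}-1)$ of those with extra automorphisms.

(c) We make no claim that the error term is uniform in $g$.
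\end{remark}

\subsection{Proof of Theorem \ref{main}}

By (\ref{dict}), we have to count the lattices of type $t=(g-2c,c)$, and we
may suppose that $p>4g+1$. Their automorphism groups have bounded order, and
so they lie in a finite set of isomorphism classes independent of $p$. On
applying Proposition \ref{bound} to each of these groups, we find that the
number of lattices satisfying (\ref{groups}c) is
\begin{equation}\label{e8}
O(p^{d-\delta-1/2+\varepsilon}).
\end{equation}

The mass of a collection of pairs $(L,\gamma)$ is the sum, over the classes
of $L$, of the number of admissible $\gamma$ divided by $|\Aut(L)|$. Consider
the masses $M(t',t'')$, one for each unordered minimal splitting, together
with the two masses $M_F(t)$ when $t$ is $(1,1)$ or $(0,2)$. The lattices in
(\ref{groups}c) contribute at most (\ref{e8}) to each of them. Every other
lattice with extra automorphisms contributes to exactly one:
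\begin{itemize}
\item a lattice with group $\{\pm1,\pm s\}$ contributes $\frac14$ to
$M(t',t'')$ if $t'\neq t''$, and $\frac12$ if $t'=t''$;
\item a lattice with cyclic group of order $4$ contributes $\frac12$ to
$M_{\Q(\sqrt{-1})}(t)$;
\item a lattice with cyclic group of order $6$ contributes $\frac13$ to
$M_{\Q(\sqrt{-3})}(t)$.
\end{itemize}
By \S4, all these masses are $O(p^{d-\delta})$. Hence so also is the number
of lattices with extra automorphisms, and the total number of lattices is
\begin{equation*}
2\mu(t)+O(p^{d-\delta})=2v_g\,p^d\bigl(1+O(p^{-1})\bigr).
\end{equation*}
It follows that $P_{g,c}(p)$ has the stated form, and that $\kappa$ is the sum
of the leading coefficients of our masses, each divided by the corresponding
contribution and by $2v_g$.

Recall that $v_1=1/24$ and $v_2=1/5760$. By (\ref{e2}) and (\ref{inv}), a
splitting into unequal parts, one of which is $(1,0)$ or $(0,1)$, adds
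\begin{equation*}
\frac{4\,C(1,g-1)\,v_1v_{g-1}}{2v_g}=\kappa'_g\qquad\text{or}\qquad
\frac{4\,C(2,g-2)\,v_2v_{g-2}}{2v_g}=\kappa''_g
\end{equation*}
respectively to $\kappa$. The first three rows of the table now follow from
Lemma \ref{split}.

For $t=(1,1)$, the only splitting is $(1,0)+(0,1)$, and
$1/(2v_3)=1451520$. From (\ref{unim}) and (\ref{cm}a),
\begin{align*}
\kappa&=\kappa'_3+1451520\Bigl(2\cdot\frac{2\epsilon_4}{384}
+3\cdot\frac{2\epsilon_3}{1296}\Bigr)\\
&=1302+15120\,\epsilon_4+6720\,\epsilon_3.
\end{align*}
For $t=(0,2)$, the only splitting is $(0,1)+(0,1)$, whose parts are equal,
and $1/(2v_4)=696729600$. From (\ref{unim}) and (\ref{cm}b),
\begin{align*}
\kappa&=\tfrac12\kappa''_4+696729600\Bigl(2\cdot\frac{17}{92160}
+3\cdot\frac1{31104}\Bigr)\\
&=36582+257040+67200=360822.
\end{align*}
This completes the proof.\hfill$\square$

\subsection{Central leaves}

Let $(A,\lambda)$ be a supersingular abelian variety of dimension $g$ over
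$\F$, not necessarily superspecial, with a polarization whose degree is a
power of $p$. Its \emph{central leaf} $\mathcal C$ is the finite set of
isomorphism classes of polarized abelian varieties of the same degree whose
polarized $p$-divisible group is isomorphic to that of $(A,\lambda)$.

\begin{corollary}\label{leaf}
For each $g\geq3$, there is a constant $C_g$ with the following property: for
all $p$ and all central leaves $\mathcal C$ as above, the proportion of the
members of $\mathcal C$ with an automorphism other than $\pm1$ is at most
$C_g\,p^{1-g}$. The exponent cannot be improved.
\end{corollary}

\begin{proof}
Let $J$ be the automorphism group of the polarized $p$-divisible group. It is
a compact open subgroup of $G(\Q_p)$, and there is a bijection
\begin{equation*}
\mathcal C\longleftrightarrow
G(\Q)\backslash G(\A_f)/\bigl(J\times\textstyle\prod_{\ell\neq p}K_\ell\bigr)
\end{equation*}
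under which automorphism groups become stabilizers (Yu 2005). By
(\ref{local}), we may suppose that $J\subset K_p$ for some type $t$. We then
have a map from $\mathcal C$ to the classes of lattices of type $t$. Its
fibre over $L$ has mass $(K_p:J)/|\Aut(L)|$, and the automorphism group of
each member of the fibre is a subgroup of $\Aut(L)$. Therefore the members
with extra automorphisms make up no greater a fraction of the mass of
$\mathcal C$ than the lattices with extra automorphisms do of $\mu(t)$.

All the groups have bounded order, and so fractions of the mass and fractions
of the number of classes agree up to bounded factors. The bound now follows
from the theorem, because $\delta\geq g-1$ for every type. The principally
polarized superspecial leaf has $\delta=g-1$.
\end{proof}

\subsection{Components of the supersingular locus}

The irreducible components of the supersingular locus in the moduli space of
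principally polarized abelian varieties of dimension $g$ over $\F$ are in
bijection with the classes of lattices of type $(g,0)$ when $g$ is odd, and
of type $(0,g/2)$ when $g$ is even (Li and Oort 1998, 4.9).

\begin{corollary}\label{comp}
As $p\rightarrow\infty$, the number of these components is
\begin{align*}
2\mu(g,0)\cdot\Bigl(1+\bigl(\tfrac12\kappa'_g+o(1)\bigr)\,p^{1-g}\Bigr)
&\qquad\text{for odd }g\geq3,\\
2\mu(0,g/2)\cdot\Bigl(1+\bigl(\tfrac12\kappa''_g+o(1)\bigr)\,p^{4-2g}\Bigr)
&\qquad\text{for even }g\geq6.
\end{align*}
\end{corollary}

\begin{proof}
The number of classes of type $t$ is $2\mu(t)+\sum_L(1-2/|\Aut(L)|)$. For the
types in question, the nonzero terms of the sum equal $\frac12$, with at most
(\ref{e8}) exceptions, and the theorem gives their number.
\end{proof}

\section*{References}

\footnotesize

Bannai, Etsuko, Positive definite unimodular lattices with trivial
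automorphism groups. Mem. Amer. Math. Soc. 85 (1990), no. 429.

Bartels, H.-J., Zur Klassifikation schiefhermitescher Formen \"uber
Zahlk\"orpern. Math. Ann. 219 (1976), 13--19.

Eichler, M., \"Uber die Idealklassenzahl total definiter
Quaternionenalgebren. Math. Z. 43 (1938), 102--109.

Ekedahl, T., On supersingular curves and abelian varieties. Math. Scand. 60
(1987), 151--178.

Engel, P., Hotchkiss, J., Kemboi, K., Marquand, L., Perry, A., and
Schreieder, S., Open problems in algebraic geometry arising from AI-assisted
exploration. In: Report on the first Jane Street Math+AI Workshop (2026),
arXiv:2612.50916.

Feit, W., Some lattices over $\Q(\sqrt{-3})$. J. Algebra 52 (1978), 248--263.

Harashita, S., Ekedahl--Oort strata contained in the supersingular locus and
Deligne--Lusztig varieties. J. Algebraic Geom. 19 (2010), 419--438.

Hashimoto, K., On Brandt matrices associated with the positive definite
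quaternion hermitian forms. J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27
(1980), 227--245.

Hashimoto, K., Class numbers of positive definite ternary quaternion
hermitian forms. Proc. Japan Acad. Ser. A Math. Sci. 59 (1983), 490--493.

Hashimoto, K., and Ibukiyama, T., On class numbers of positive definite
binary quaternion hermitian forms, I, II. J. Fac. Sci. Univ. Tokyo Sect. IA
Math. 27 (1980), 549--601; 28 (1982), 695--699.

Ibukiyama, T., On automorphism groups of positive definite binary quaternion
hermitian lattices and new mass formula. Adv. Stud. Pure Math. 15 (1989),
301--349.

Ibukiyama, T., Katsura, T., and Oort, F., Supersingular curves of genus two
and class numbers. Compositio Math. 57 (1986), 127--152.

Iyanaga, K., Class numbers of definite hermitian forms. J. Math. Soc. Japan
21 (1969), 359--374.

Jacobowitz, R., Hermitian forms over local fields. Amer. J. Math. 84 (1962),
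441--465.

Karemaker, V., Yobuko, F., and Yu, C.-F., Mass formula and Oort's conjecture
for supersingular abelian threefolds. Adv. Math. 386 (2021), 107812.

Karemaker, V., and Yu, C.-F., Oort's conjecture on supersingular abelian
varieties in odd characteristic. Preprint (2026), arXiv:2608.16405.

Katsura, T., and Oort, F., Families of supersingular abelian surfaces.
Compositio Math. 62 (1987), 107--167.

Kottwitz, R. E., Tamagawa numbers. Ann. of Math. (2) 127 (1988), 629--646.

Li, K.-Z., and Oort, F., Moduli of supersingular abelian varieties. Lecture
Notes in Mathematics, 1680. Springer-Verlag, Berlin, 1998.

Ono, T., On the relative theory of Tamagawa numbers. Ann. of Math. (2) 82
(1965), 88--111.

Scharlau, W., Quadratic and hermitian forms. Grundlehren der mathematischen
Wissenschaften, 270. Springer-Verlag, Berlin, 1985.

Tits, J., Reductive groups over local fields. Proc. Sympos. Pure Math., 33,
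Part 1, 29--69. Amer. Math. Soc., Providence, RI, 1979.

Viehmann, E., Oort's conjecture on automorphisms of generic supersingular
abelian varieties. Preprint (2026), arXiv:2603.06033.

Weil, A., Remarks on the cohomology of groups. Ann. of Math. (2) 80 (1964),
149--157.

Weil, A., Adeles and algebraic groups. Progress in Mathematics, 23.
Birkh\"auser, Boston, 1982.

Yu, C.-F., On the mass formula of supersingular abelian varieties with real
multiplications. J. Aust. Math. Soc. 78 (2005), 373--392.

\end{document}
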